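\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Absence of shocks and global regularity for a one-dimensional gas with fractional viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the one-dimensional barotropic Navier--Stokes equations with the weakened viscosity $(-\partial_{xx})^{\alpha/2}$, $1<\alpha<2$. The density of such a gas is damped only at the order $2-\alpha<1$, which would not stop a shock in the Burgers equation. We prove that shocks nevertheless never form. For every $\alpha\in(1,2)$, every smooth pressure law with $p'>0$, and periodic data of any size, the solution remains smooth as long as the density stays bounded from above and away from zero. For a polytropic gas we also establish these bounds when $\alpha>\frac32+\frac1{2\gamma}$. In that range, all smooth data without vacuum generate global smooth solutions.
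\end{abstract}

\section{Introduction}

\subsubsection*{The viscous gas in one dimension}

A barotropic gas with density $\rho$ and velocity $u$ on the torus $\T=\R/2\pi\mathbb Z$ is described by
\begin{align}
&\rho_t+(\rho u)_x=0,\label{mass}\\
&\rho(u_t+uu_x)+p(\rho)_x=-\Lambda^\alpha u,\qquad \Lambda=(-\partial_{xx})^{1/2}.\label{mom}
\end{align}
The pressure $p$ is a smooth function on $(0,\infty)$ with $p'>0$. We have set the viscosity coefficient equal to one. This loses no generality, as a rescaling of $u$ and $t$ moves the coefficient into the pressure law.

The Navier--Stokes equations correspond to $\alpha=2$. In that case, global regularity for large data goes back to Kanel' \cite{Kanel} and to Kazhikhov and Shelukhin \cite{KS}. Many density-dependent viscosities have been treated since, see \cite{BH,CDNP} and the references there. All these arguments use that the viscous stress is the derivative of a function of the density along particle paths: for constant viscosity it is $u_x=-(\partial_t+u\partial_x)\log\rho$. This identity has no pointwise counterpart when $\alpha<2$.

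\subsubsection*{Fractional viscosity}

How much viscosity is needed to prevent a shock? For the Burgers equation
\[
u_t+uu_x=-\Lambda^\alpha u
\]
the answer is known. Solutions are globally regular for $\alpha\ge1$, and may develop shocks for $\alpha<1$ \cite{ADV,DGV,KNS}. The range $\alpha>1$ is the easy one, because the maximum principle bounds $u$ and the dissipation then dominates the nonlinearity.

Neither of these two facts carries over to the gas. There is no maximum principle for $u$, and the viscosity acts on only one of the two unknowns. The linearization of \eqref{mass}--\eqref{mom} at $(\rho,u)=(1,0)$ has the dispersion relation
\[
z^2+|k|^\alpha z+p'(1)k^2=0.
\]
If $\alpha<1$, high frequencies are weakly damped sound waves, and one expects shocks. If $\alpha>1$, the two roots behave like $-|k|^\alpha$ and $-p'(1)|k|^{\sigma}$, where
\begin{equation}\label{sigma}
\sigma=2-\alpha\in(0,1).
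\end{equation}
The second root governs the density. Thus, throughout the range that is subcritical for the Burgers equation, the density is subject to a dissipation of supercritical order.

The regularity results for \eqref{mass}--\eqref{mom} and its multi-dimensional version that we are aware of concern short times or small perturbations of a constant state, see \cite{WZ}. In higher dimensions, weak solutions are not unique \cite{LQZZ}. We know of no regularity theorem for large data with any $\alpha<2$.

\subsubsection*{Alignment models}

More is known about the Euler alignment system, in which the kernel of $\Lambda^\alpha$ in \eqref{mom} is multiplied by $\rho(x)\rho(y)$. That weight restores an exact relation between the viscous force and the density. In the absence of pressure, it leads to global regularity in one dimension even for $\alpha<1$, as shown by Do, Kiselev, Ryzhik and Tan \cite{DKRT} and by Shvydkoy and Tadmor \cite{ST}.

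With pressure, global solutions exist for small data \cite{BTX,CTT}; see \cite{CJ} for a recent account. The large data result closest to ours is that of Constantin, Drivas and Shvydkoy \cite{CDS}. They construct a hierarchy of entropies from the same exact relation, and prove for $\alpha\in(5/3,2)$ that a solution can be continued as long as no vacuum appears.

\subsubsection*{The main results}

Our first theorem rules out shocks in the whole range $1<\alpha<2$. Nothing is assumed about the size of the velocity.

\begin{thm}\label{thm:noshock}
Let $1<\alpha<2$, and let $(\rho,u)$ be a smooth solution of \eqref{mass}--\eqref{mom} on $\T\times[0,T)$ such that
\begin{equation}\label{two}
0<m\le\rho(x,t)\le M<\infty.
\end{equation}
Then $|u_x|$ is bounded by a constant that depends only on $\alpha$, $p$, $m$, $M$ and the initial data. If $T<\infty$, the solution extends smoothly beyond $T$.
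\end{thm}

This is a conditional regularity theorem of the kind proposed by Nash \cite{Nash}, and proved for the classical viscosity in three dimensions in \cite{SWZ}. Our second theorem removes the condition.

\begin{thm}\label{thm:global}
Let $p(\rho)=\kappa\rho^\gamma$ with $\kappa>0$ and $\gamma>1$, and suppose that
\begin{equation}\label{range}
\frac32+\frac1{2\gamma}<\alpha<2.
\end{equation}
Then for any $\rho_0,u_0\in C^\infty(\T)$ with $\rho_0>0$, the system \eqref{mass}--\eqref{mom} has a unique global smooth solution.
\end{thm}

For instance, \eqref{range} reads $\alpha>5/3$ for $\gamma=3$, and $\alpha>7/4$ for $\gamma=2$. We do not prove unconditional regularity when $1<\alpha\le\frac32+\frac1{2\gamma}$. There, Theorem~\ref{thm:noshock} shows that a singularity would have to be an implosion or a cavitation. For $\alpha>3/2$, Proposition~\ref{prop:density} below shows that the density would have to become unbounded. The case $\alpha\le1$ is not treated here.

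Both proofs separate the two modes seen in the dispersion relation. We subtract from $u$ the velocity whose viscous force balances the pressure gradient, and call the remainder $v$. Its derivative is
\[
G=v_x=u_x-\Lambda^\sigma p(\rho).
\]
The system becomes
\begin{align}
&\rho_t+u\rho_x=-\rho\,\Lambda^\sigma p(\rho)-\rho G,\label{slow}\\
&\rho(v_t+uv_x)+\Lambda^\alpha v=-\rho h,\label{fast}
\end{align}
with a source $h$ given in \eqref{h} below. When $G=0$ and $p(\rho)=\rho$, equation \eqref{slow} is the scalar model shown to be globally regular in \cite{DKRT}. Its dissipation has order $\sigma<1$, but scales in the same way as its drift. We use the modulus of continuity method of \cite{KNV,DKRT} to show that $\Omega=\sup|u_x|$ is bounded \emph{linearly} by a H\"older norm of $G$.

The main point is that \eqref{fast} bounds this H\"older norm \emph{sublinearly} in $\Omega$. There are two difficulties. The density has no useful regularity on the scale at which \eqref{fast} smooths, so Schauder theory is not available. Moreover, the energy is too weak to control the size of $u$ when $\alpha$ is close to one. We handle the first by differentiating \eqref{fast} along particle paths. For the second, we show that a gas of bounded density cannot have a large velocity on scales much longer than the viscous one.

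Section~\ref{sec:density} derives \eqref{slow}--\eqref{fast} and bounds the density under \eqref{range}. Section~\ref{sec:local} contains the local theory and a continuation criterion. The two theorems are proved in Section~\ref{sec:shock}, and two Fourier estimates are left to Appendix~\ref{sec:app}.

We write $\dot f=f_t+uf_x$, $\|f\|_q=\|f\|_{L^q(\T)}$ and $|f|_s=\|\Lambda^sf\|_2$. Functions on $\T$ are extended periodically, so that
\[
\Lambda^sf(x)=c_s\,\mathrm{p.v.}\!\int_\R\frac{f(x)-f(x+z)}{|z|^{1+s}}\,dz,\qquad 0<s<2.
\]
The letters $C$ and $c$ stand for positive constants that may change from line to line.

\section{Bounds on the density}\label{sec:density}

\subsection{The effective velocity}

Set $P=p(\rho)$ and $\K=-\partial_x\Lambda^{-\alpha}$, with $\K1=0$. Then $\partial_x\K=\Lambda^\sigma$. On $[-\pi,\pi]$, the kernel of $\K$ is a multiple of $\operatorname{sgn}(z)|z|^{-\sigma}$ plus a smooth function. Therefore
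\begin{equation}\label{Kbound}
\|\K f\|_{C^{1-\sigma}}\le C\|f\|_\infty.
\end{equation}
We define
\[
v=u-\K P,\qquad G=v_x.
\]
For $\alpha=2$, $G$ is the effective viscous flux \cite{Hoff}, and $v$ is the effective velocity used in \cite{Haspot,SWZ}.

Equation \eqref{slow} follows at once from \eqref{mass}. Since $\Lambda^\alpha u+P_x=\Lambda^\alpha v$, equation \eqref{mom} gives \eqref{fast} with $h=(\partial_t+u\partial_x)\K P$. Using
\[
P_t=-(uP)_x-(\rho p'(\rho)-P)u_x,
\]
we find
\begin{equation}\label{h}
h=u\Lambda^\sigma P-\Lambda^\sigma(uP)-\K\big[(\rho p'(\rho)-P)u_x\big].
\end{equation}
The first two terms combine into
\[
c_\sigma\int_\R\frac{u(x+z)-u(x)}{|z|^{1+\sigma}}P(x+z)\,dz.
\]
As $0<\sigma<1$ and $u$ is periodic, we see that \eqref{two} implies
\begin{equation}\label{hinf}
\|h\|_\infty\le C\|u_x\|_\infty.
\end{equation}

Given a smooth solution with positive density, we denote by $y(t)=S(t,s)y_0$ the solution of the linear parabolic problem
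\begin{equation}\label{lin}
\rho\dot y+\Lambda^\alpha y=0,\qquad y(s)=y_0.
\end{equation}
It is smooth if $y_0$ is, and $\|y(t)\|_\infty\le\|y_0\|_\infty$ by the maximum principle. Duhamel's formula for \eqref{fast} reads
\begin{equation}\label{duh}
v(t)=S(t,s)v(s)-\int_s^tS(t,\tau)h(\tau)\,d\tau.
\end{equation}

\subsection{From an integral bound to pointwise bounds}

In the rest of this section, $p(\rho)=\kappa\rho^\gamma$ with $\gamma>1$. The energy identity is
\begin{equation}\label{energy}
\frac{d}{dt}\int_\T\Big(\frac{\rho u^2}2+\frac{P}{\gamma-1}\Big)dx+D^2=0,\qquad D(t)=|u(t)|_{\alpha/2}.
\end{equation}
In particular, it bounds $\|\rho\|_\gamma$. Hence the next proposition applies with $q=\gamma$ whenever \eqref{range} holds.

\begin{prop}\label{prop:density}
Let $(\rho,u)$ be a smooth solution with $\rho>0$ on $\T\times[0,T)$, where $T<\infty$. Suppose that $\sup_{t<T}\|\rho(t)\|_q<\infty$ for some $q\in(1,\infty]$, and that $\frac32+\frac1{2q}<\alpha<2$. Then \eqref{two} holds with some $m$ and $M$.
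\end{prop}

Define $r\in(1,2]$ by $1/r=1/2+1/(2q)$, and let $r'$ be the dual exponent. The assumptions say that
\begin{equation}\label{r}
\alpha-1>\frac1r,\qquad \|\rho f\|_r\le C\|\sqrt\rho f\|_2,\qquad \|\sqrt\rho f\|_2\le C\|f\|_{r'}.
\end{equation}
In this subsection, constants may depend on $T$, on the initial data and on the bound for $\|\rho\|_q$. We use the seminorm
\[
[y]=\sum_{k\in\mathbb Z}|k||\hat y(k)|\ge\|y_x\|_\infty
\]
and the following estimates, proved in Appendix~\ref{sec:app}.

\begin{lem}\label{lem:fourier}
For smooth periodic $u$ and $y$,
\begin{equation}\label{tri}
\Big|\int_\T uy_x\Lambda^\alpha y\,dx\Big|\le C|u|_{\alpha/2}|y|_{\alpha/2}[y].
\end{equation}
If $\alpha-1>1/r$, the function $h$ in \eqref{h} satisfies
\begin{equation}\label{bi}
\|h\|_{r'}\le C|u|_{\alpha/2}\big(\|P\|_1+|P|_{\sigma/2}\big).
\end{equation}
\end{lem}

The next lemma gives a Lipschitz bound for \eqref{lin} that is integrable in time. We use time-weighted estimates as in \cite{Hoff,DW}, but no pointwise bound on $\rho$ or $u_x$.

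\begin{lem}\label{lem:L1}
For $0\le s<T$, the solution of \eqref{lin} satisfies
\[
\int_s^T[y(t)]\,dt\le C\|\sqrt{\rho(s)}\,y_0\|_2.
\]
\end{lem}

\begin{proof}
We may assume that $\|\sqrt{\rho(s)}y_0\|_2=1$. Split the sum defining $[y]$ at $|k|=N$. The Cauchy--Schwarz and Hausdorff--Young inequalities give, for every $N>0$,
\[
[y]\le CN^{(3-\alpha)/2}|y|_{\alpha/2}+CN^{1/r-(\alpha-1)}\|\Lambda^\alpha y\|_r.
\]
The first term is absent if $N<1$. Since $\Lambda^\alpha y=-\rho\dot y$, it follows from \eqref{r} that
\begin{equation}\label{wiener}
[y]\le C\|\sqrt\rho\,\dot y\|_2,\qquad [y]\le C|y|_{\alpha/2}^{\mu}\|\sqrt\rho\,\dot y\|_2^{1-\mu}
\end{equation}
with some $\mu\in(0,1)$.

Multiplying \eqref{lin} by $y$ shows that $\int_s^T|y|_{\alpha/2}^2dt\le1/2$. Multiplying it by $\dot y$ and using \eqref{tri} and \eqref{wiener}, we get
\[
\frac12\frac d{dt}|y|_{\alpha/2}^2+\|\sqrt\rho\,\dot y\|_2^2=-\int_\T uy_x\Lambda^\alpha y\,dx\le\frac12\|\sqrt\rho\,\dot y\|_2^2+CD^2|y|_{\alpha/2}^2.
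\]
We multiply this by $t-s$. As $D^2$ is integrable by \eqref{energy}, Gronwall's inequality yields
\[
\int_s^T(t-s)\|\sqrt\rho\,\dot y\|_2^2\,dt\le C.
\]
The second inequality in \eqref{wiener} now shows that $(t-s)^{(1-\mu)/2}[y]$ is bounded in $L^2(s,T)$. The same is true of $(t-s)^{-(1-\mu)/2}$, and the lemma follows.
\end{proof}

\subsubsection*{The proof of Proposition~\ref{prop:density}}

Note that $|P|_{\sigma/2}=|\K P|_{\alpha/2}\le D+|v|_{\alpha/2}$. Thus \eqref{r} and \eqref{bi} give
\begin{equation}\label{hL2}
\|\sqrt\rho\,h\|_2\le CD\big(1+D+|v|_{\alpha/2}\big).
\end{equation}
Multiplying \eqref{fast} by $v$ and applying Young's inequality, we obtain
\[
\frac d{dt}\|\sqrt\rho\,v\|_2^2+|v|_{\alpha/2}^2\le C(1+D^2)\big(1+\|\sqrt\rho\,v\|_2^2\big).
\]
Therefore $|v|_{\alpha/2}\in L^2(0,T)$, and the right side of \eqref{hL2} is integrable in time. By \eqref{duh}, Fubini's theorem and Lemma~\ref{lem:L1},
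\[
I:=\int_0^T\|G\|_\infty\,dt\le C\|\sqrt{\rho_0}\,v(0)\|_2+C\int_0^T\|\sqrt\rho\,h\|_2\,dt<\infty.
\]
Since $p$ is increasing, $\Lambda^\sigma P\ge0$ at a spatial maximum of $\rho$, and $\Lambda^\sigma P\le0$ at a spatial minimum. Equation \eqref{slow} then implies
\[
e^{-I}\min\rho_0\le\rho(x,t)\le e^{I}\max\rho_0,
\]
which is \eqref{two}.\qed

\section{The local theory}\label{sec:local}

We return to a general pressure law.

\begin{prop}\label{prop:local}
Let $1<\alpha<2$, and let $\rho_0,u_0\in C^\infty(\T)$ with $\rho_0>0$. Then \eqref{mass}--\eqref{mom} has a unique smooth solution with positive density on a maximal interval $[0,T)$. If $T<\infty$, then
\[
\sup_{t<T}\big(\|\rho\|_\infty+\|1/\rho\|_\infty+\|u_x\|_\infty\big)=\infty.
\]
\end{prop}

\begin{proof}
Put $n=\int_1^\rho\sqrt{p'(z)}\,z^{-1}dz$, and regard $b=\sqrt{p'(\rho)}$ and $V=1/\rho$ as smooth functions of $n$. The system takes the symmetric form
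\begin{equation}\label{symm}
n_t+un_x+bu_x=0,\qquad u_t+uu_x+bn_x+V\Lambda^\alpha u=0.
\end{equation}
For an integer $s\ge1$, let
\[
E_s=1+\|n\|_{H^s}^2+\|u\|_{H^s}^2,\qquad D_s=\|u\|_{H^{s+\alpha/2}}.
\]
We claim that, as long as \eqref{two} holds and $|u_x|\le\Omega$,
\begin{equation}\label{Es}
E_1'+cD_1^2\le CE_1,\qquad E_s'+cD_s^2\le C_s(1+D_1^2)E_s\quad(s\ge2).
\end{equation}
Here the constants depend on $m$, $M$ and $\Omega$, and $C_s$ depends also on a bound for $E_{s-1}$.

The estimate without derivatives is immediate. For $s\ge1$, apply $\partial_x^s$ to \eqref{symm}, multiply by $\partial_x^sn$ and $f=\partial_x^su$, respectively, and integrate by parts in the terms with $s+1$ derivatives. The first order part leaves integrals of
\[
\partial_x^sw_1\;\partial_x^ju\;\partial_x^{s+1-j}w_2\qquad\text{and}\qquad f\;\partial_x^jb\;\partial_x^{s+1-j}n,\qquad 1\le j\le s,
\]
where $w_1,w_2\in\{n,u,b\}$. Those containing the factor $u_x$ are bounded by $CE_s$, and this covers the case $s=1$. If $s\ge2$, we use $\|\partial_x^ju\|_\infty\le CD_s$ for $j\le s$, which holds because $\alpha/2>1/2$. In each remaining integral, one of the other two factors has at most $s-1$ derivatives. These integrals are therefore bounded by $C_sD_sE_s^{1/2}$.

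For the viscous part, symmetrizing the singular integral gives
\[
\int_\T Vf\Lambda^\alpha f\,dx\ge c|f|_{\alpha/2}^2-C\|f\|_\infty|V|_{\alpha/2}|f|_{\alpha/2}.
\]
The other viscous terms are bounded by
\[
C\|f\|_\infty\sum_{j=1}^s\|\partial_x^jV\|_2\|\partial_x^{s-j}\Lambda^\alpha u\|_2.
\]
Recall that $\alpha<1+\alpha/2$. If $s=1$, the viscous errors add up to at most $C\Omega E_1^{1/2}D_1$. If $s\ge2$, they add up to at most
\[
C_s\|f\|_\infty D_s+C_sD_sD_1E_s^{1/2}.
\]
Since $\|f\|_\infty\le\eps D_s+C_\eps E_s^{1/2}$ for any $\eps>0$, Young's inequality proves \eqref{Es}.

Both $\|u_x\|_\infty$ and $D_1$ are bounded by $CE_2^{1/2}$. Hence \eqref{Es} controls $E_2$ for a short time, and then all $E_s$ on the same interval. Local existence follows by the usual Friedrichs mollification of the symmetric system \eqref{symm}, see \cite[Chapter 16]{Taylor}. Uniqueness follows from the $L^2$ estimate for the difference of two solutions.

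Finally, suppose that $\rho$, $1/\rho$ and $u_x$ are bounded on a finite interval $[0,T)$. The first inequality in \eqref{Es} bounds $E_1$ and $\int_0^TD_1^2dt$. The second then bounds every $E_s$ by induction, so the solution extends beyond $T$.
\end{proof}

\section{The absence of shocks}\label{sec:shock}

Let $(\rho,u)$ be as in Theorem~\ref{thm:noshock}. Fix $T'<T$ and set
\[
A=\max_{\T\times[0,T']}|u|,\qquad \Omega=1+\max_{\T\times[0,T']}|u_x|.
\]
All estimates in this section hold on $[0,T']$. Their constants may depend on $\alpha$, $p$, $m$, $M$ and the initial data, but not on $T'$. The argument consists of three lemmas.

\begin{lem}\label{lem:amp}
The velocity satisfies $A\le C\Omega^{(\alpha-1)/(2\alpha-1)}$.
\end{lem}

\begin{lem}\label{lem:G}
There exist $\eps,\delta\in(0,1)$, depending only on $\alpha$, such that $\|G\|_{C^\eps}\le C\Omega^{1-\delta}$.
\end{lem}

\begin{lem}\label{lem:mod}
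Let $\eps\in(0,1)$ and $H\ge1$. If $\|G\|_{C^\eps}\le H$ on $[0,T']$, then $\|\Lambda^\sigma P\|_\infty\le C_\eps H$ on $[0,T']$.
\end{lem}

Let us first deduce the main results. Since $u_x=\Lambda^\sigma P+G$, Lemmas~\ref{lem:G} and~\ref{lem:mod} give
\[
\Omega\le C\Omega^{1-\delta}.
\]
Thus $\Omega$ is bounded independently of $T'$. Together with Proposition~\ref{prop:local}, this proves Theorem~\ref{thm:noshock}.

In the setting of Theorem~\ref{thm:global}, suppose that the maximal time of existence $T$ is finite. Proposition~\ref{prop:density} with $q=\gamma$ gives \eqref{two}. Theorem~\ref{thm:noshock} then extends the solution beyond $T$, a contradiction. It remains to prove the three lemmas.

In the first two proofs we use the mass coordinate $a$, defined by $a_x=\rho$ and $\dot a=0$. By \eqref{two}, distances in $a$ and in $x$ are comparable. The position $X(a,t)$ of a particle satisfies $X_a=V=1/\rho$ and $X_t=u$. In the variables $(a,t)$, the equations are
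\begin{equation}\label{lag}
V_t=u_a,\qquad u_t=F_a,\qquad F=\Sigma-P.
\end{equation}
The viscous stress $\Sigma$ is computed in the $x$ variable:
\begin{equation}\label{Sigma}
\Sigma=\Lambda^{-\sigma}u_x=c_\alpha'\int_\R\frac{u(x+z)-u(x)}{\operatorname{sgn}(z)|z|^{\alpha}}\,dz.
\end{equation}
We fix a smooth $\chi\ge0$ supported in $[-1,1]$ with integral one, and write $\chi_L=L^{-1}\chi(\cdot/L)$. Other kernels are rescaled in the same way.

\subsection{The size of the velocity: the proof of Lemma~\ref{lem:amp}}

We may assume that $A$ is large. The length at which viscosity balances transport with speed $A$ is
\[
L_0=A^{-1/(\alpha-1)}.
\]
We will show that averages of $u$ over a large multiple of $L_0$ are at most $A/4$. A peak of height $A$ is then narrow, and it is strongly damped.

\subsubsection*{The mean viscous stress}

Choose $\Pi(\rho)$ with $\rho\Pi'-\Pi=p$, and put
\[
e=\frac{\rho u^2}2+\Pi(\rho),\qquad \mathcal D=\int_\R\frac{|u(x+z)-u(x)|^2}{|z|^{1+\alpha}}\,dz.
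\]
The local energy balance is
\begin{equation}\label{locen}
e_t+\big((e+P)u\big)_x+\tfrac12\Lambda^\alpha(u^2)+\tfrac12c_\alpha\mathcal D=0.
\end{equation}
Since $\Pi(\rho)$ is bounded, integrating over $\T$ shows that $\|u\|_2\le C$.

Let $L\ge L_0$, and let $Q\subset\R\times[0,T']$ be a rectangle of width at most $CL$ and duration at most $L/A$. Test \eqref{locen} against a spatial cutoff on the scale $L$. As $|e|+|P|\le CA^2$ and $L^{1-\alpha}\le A$, we get
\begin{equation}\label{diss}
\iint_Q\mathcal D\,dx\,dt\le CA^2L+C\frac LA\big(A^3+A^2L^{1-\alpha}\big)\le CA^2L.
\end{equation}
Splitting the integral \eqref{Sigma} at $|z|=\ell$ gives
\[
|\Sigma|\le C\ell^{1-\alpha/2}\mathcal D^{1/2}+CA\ell^{1-\alpha}.
\]
We take $\ell=(L/A)^{1/\alpha}$, integrate over $Q$, and use the Cauchy--Schwarz inequality and \eqref{diss}. The result is
\begin{equation}\label{stress}
\iint_Q|F|\,dx\,dt\le C\frac{L^2}AB_L^2,\qquad B_L=1+A\Big(\frac{L_0}L\Big)^{(\alpha-1)/(2\alpha)}\le2A.
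\end{equation}

\subsubsection*{The averages of the velocity}

Let $u_L=\chi_L*u$, the convolution being in the mass coordinate. Fix a label $a_0$ and set
\[
f(t)=(u_L-u_{2L})(a_0,t).
\]
We can write $\chi-\chi_2=\psi'$, where $\psi$ is smooth and supported in $[-2,2]$. The first equation in \eqref{lag} gives $f=\partial_t(L\psi_L*V)(a_0,t)$. Because $V$ is bounded,
\begin{equation}\label{mean}
\Big|\int_If\,dt\Big|\le CL\qquad\text{for every interval }I\subset[0,T'].
\end{equation}
The second equation in \eqref{lag} gives
\[
|f'(t)|\le CL^{-2}\int_{|a-a_0|\le2L}|F|\,da.
\]
The particles with $|a-a_0|\le2L$ occupy an interval of length at most $CL$, and they move by at most $L$ during a time $L/A$. Over a time interval $I$ of length at most $L/B_L$, their paths are thus covered by $CA/B_L$ rectangles of the type above. By \eqref{stress},
\begin{equation}\label{var}
\int_I|f'|\,dt\le CB_L.
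\end{equation}

If $t\ge L/B_L$, we apply \eqref{mean} and \eqref{var} with $I=[t-L/B_L,t]$. Otherwise, we use \eqref{var} with $I=[0,t]$, together with $|f(0)|\le C$. In both cases,
\begin{equation}\label{LP}
|u_L-u_{2L}|\le CB_L,\qquad L\ge L_0.
\end{equation}

Let $K\ge1$, and let $A$ be so large that $KL_0\le1$. For $1\le L\le2$ we have $|u_L|\le C\|u\|_2\le C$. Summing \eqref{LP} over the dyadic scales between $KL_0$ and $1$, we obtain
\[
|u_{KL_0}|\le C\log A+CAK^{-(\alpha-1)/(2\alpha)}.
\]
Fix $K$ so that the last term is at most $A/8$. For all large $A$ we then have
\begin{equation}\label{avg}
|u_{KL_0}|\le A/4.
\end{equation}

\subsubsection*{The damping of a peak}

We conclude with a nonlinear lower bound for $\Lambda^\alpha$ of the type introduced by Constantin and Vicol \cite{CV}. By \eqref{Kbound}, $|u-v|\le C$. Let $|v|$ attain its maximum over $\T\times[0,T']$ at $(\bar x,\bar t)$. This maximum is at least $A-C$, so $\bar t>0$ when $A$ is large. We assume that $v(\bar x,\bar t)>0$, the other case being symmetric.

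By \eqref{avg}, the average of the non-negative function $v(\bar x,\bar t)-v(\cdot,\bar t)$ against $\chi_{KL_0}$, centered at the label of $\bar x$, is at least $A/2$. Returning to the $x$ variable, we have at the time $\bar t$
\[
\int_{|z|\le KL_0/m}\big(v(\bar x)-v(\bar x+z)\big)dz\ge cAL_0,
\]
and hence
\[
\Lambda^\alpha v(\bar x,\bar t)\ge cAL_0^{-\alpha}=cA^{(2\alpha-1)/(\alpha-1)}.
\]
On the other hand, $\dot v(\bar x,\bar t)\ge0$, so \eqref{fast} and \eqref{hinf} give $\Lambda^\alpha v(\bar x,\bar t)\le C\Omega$. This proves the lemma.\qed

\subsection{Smoothing with a rough density: the proof of Lemma~\ref{lem:G}}

The following estimate involves no spatial regularity of $\rho$.

\begin{lem}\label{lem:smooth}
Let $q\ge2$ be an even integer. For $0\le s<t\le T'$, the solution of \eqref{lin} satisfies
\begin{align}
\|\Lambda^\alpha y(t)\|_q&\le C_q\Big(\frac1{t-s}+\Omega\Big)\|y_0\|_\infty,\label{sm1}\\
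\|\Lambda^\alpha y(t)\|_q&\le C_q\big(\|\Lambda^\alpha y_0\|_q+\Omega\|y_0\|_\infty\big).\label{sm2}
\end{align}
\end{lem}

\begin{proof}
We may assume that $\|y_0\|_\infty=1$, so that $|y|\le1$. In the mass coordinate, write $\mathrm df=f(a)-f(a')$. The weak form of \eqref{lin} is
\begin{equation}\label{weak}
\int y_t\varphi\,da=-\frac12\iint\mathrm dy\,\mathrm d\varphi\,J\,da\,da',\qquad J=\frac{c_\alpha V(a)V(a')}{|X(a)-X(a')|^{1+\alpha}}.
\end{equation}
Here $\varphi$ is periodic, $a$ runs over one period, and $a'$ runs over $\R$. The kernel $J$ is symmetric. Moreover,
\[
\frac{J_t}J=u_x(X(a))+u_x(X(a'))-(1+\alpha)\frac{u(X(a))-u(X(a'))}{X(a)-X(a')},
\]
so that $|J_t|\le C\Omega J$.

Let $Z=\dot y=-\rho^{-1}\Lambda^\alpha y$ and $N^q=\int Z^q\,da$. By \eqref{two}, $N$ is comparable to $\|\Lambda^\alpha y\|_q$. Differentiate \eqref{weak} in time, and then take $\varphi=Z^{q-1}$. With $w=Z(a)^{q-2}+Z(a')^{q-2}$, we have the elementary inequalities
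\[
\mathrm dZ\,\mathrm d(Z^{q-1})\ge cw|\mathrm dZ|^2\ge c|\mathrm dZ|^q,\qquad |\mathrm d(Z^{q-1})|\le Cw|\mathrm dZ|.
\]
Young's inequality thus gives
\begin{equation}\label{Nq}
\frac d{dt}N^q+c\mathcal E\le C\Omega^2\iint w|\mathrm dy|^2J\,da\,da',\qquad
\mathcal E=\int_\R\frac{\|Z(\cdot+z)-Z\|_q^q}{|z|^{1+\alpha}}\,dz,
\end{equation}
where $\mathcal E$ is written in the $x$ variable. By symmetry and H\"older's inequality, the double integral in \eqref{Nq} is at most
\[
CN^{q-2}\int_\R\frac{\|y(\cdot+z)-y\|_q^2}{|z|^{1+\alpha}}\,dz\le CN^{q-2}\|y_x\|_q^\alpha\le CN^{q-1}.
\]
We have used $\|y(\cdot+z)-y\|_q\le\min\{C,|z|\|y_x\|_q\}$ and the interpolation inequality $\|y_x\|_q\le C\|y\|_q^{1-1/\alpha}\|\Lambda^\alpha y\|_q^{1/\alpha}$.

To bound $\mathcal E$ from below, we convolve the identity $\rho Z=-\Lambda^\alpha y$ with $\chi_\ell$, now in the $x$ variable:
\[
(\chi_\ell*\rho)(x)Z(x)=\int_\R\chi_\ell(z)\rho(x-z)\big(Z(x)-Z(x-z)\big)dz-(\Lambda^\alpha\chi_\ell)*y(x).
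\]
Since $\chi_\ell*\rho\ge m$ and $|y|\le1$, this implies
\[
N\le C(\ell^\alpha\mathcal E)^{1/q}+C\ell^{-\alpha}\qquad\text{for all }\ell>0.
\]
If $N>0$, we choose $\ell$ so that the last term equals $N/2$, and find $\mathcal E\ge cN^{q+1}$. Therefore \eqref{Nq} becomes
\[
N'\le-cN^2+C\Omega^2
\]
wherever $N>0$. Both \eqref{sm1} and \eqref{sm2} follow from this Riccati inequality.
\end{proof}

We can now prove Lemma~\ref{lem:G}. Since $\alpha>1$,
\[
\frac1\alpha+\frac{\alpha-1}{2\alpha-1}=1-\frac{(\alpha-1)^2}{\alpha(2\alpha-1)}<1.
\]
Hence we may choose a small $\eps>0$ and a large even $q$ so that
\[
\vartheta=\frac{1+\eps}{\alpha-1/q}\qquad\text{satisfies}\qquad \delta:=1-\vartheta-\frac{\alpha-1}{2\alpha-1}>0.
\]
By Bernstein's inequality, the Littlewood--Paley piece of $y$ at frequency $2^j$ is bounded both by $C\|y\|_\infty$ and by $C2^{-j(\alpha-1/q)}\|\Lambda^\alpha y\|_q$. It follows that
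\begin{equation}\label{interp}
\|y_x\|_{C^\eps}\le C\|y\|_\infty^{1-\vartheta}\|\Lambda^\alpha y\|_q^\vartheta.
\end{equation}

We use \eqref{duh} with $s=\max\{0,t-\Omega^{-1}\}$. The first term is estimated by \eqref{sm1} if $s>0$, and by \eqref{sm2} if $s=0$. The second is estimated by \eqref{sm1} and \eqref{hinf}. As $\|v\|_\infty\le A+C$ and $\vartheta<1$, inequality \eqref{interp} gives
\[
\|G(t)\|_{C^\eps}\le C(1+A)\Omega^\vartheta+C\Omega\int_0^{1/\Omega}\tau^{-\vartheta}d\tau\le C(1+A)\Omega^\vartheta.
\]
By Lemma~\ref{lem:amp}, the right side is at most $C\Omega^{1-\delta}$.\qed

\subsection{The modulus of continuity: the proof of Lemma~\ref{lem:mod}}

The pressure satisfies
\begin{equation}\label{Peq}
\dot P=-\beta u_x=-\beta(\Lambda^\sigma P+G),\qquad \beta=\rho p'(\rho).
\end{equation}
By \eqref{two}, $\beta$ is bounded from above and away from zero, and is a Lipschitz function of $P$.

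We follow the breakthrough scheme of \cite{KNV}, with the variable coefficient split off as in \cite{DKRT}. Since $G$ is only H\"older continuous, we do not use a Lipschitz modulus. Instead, we take
\[
\omega(\xi)=\eta\min\big\{(\xi/\lambda)^{\theta},(\xi/\lambda)^\eps\big\},\qquad\theta=\sigma+\eps.
\]
We are free to decrease $\eps$, at the cost of a constant factor in $H$. We thus assume that $\eps\le\sigma/2$ and $\theta<1$. The small parameters will be fixed in the order $\eps$, $\eta$, $\lambda$, with
\begin{equation}\label{lambda}
\lambda^\sigma=c_0/H
\end{equation}
and $c_0\le1$ independent of $H$.

Say that $P$ obeys $\omega$ if $|P(x)-P(y)|<\omega(|x-y|)$ for all $x\ne y$. This holds initially if $c_0$ is small. Whenever it holds, even with a non-strict inequality, we have
\begin{equation}\label{LamP}
\|\Lambda^\sigma P\|_\infty\le2c_\sigma\int_0^\infty\frac{\omega(\xi)}{\xi^{1+\sigma}}\,d\xi\le C_\eps\eta\lambda^{-\sigma}.
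\end{equation}
In view of \eqref{lambda}, it suffices to show that $P$ obeys $\omega$ on all of $[0,T']$.

Suppose that it does not. The function $P$ is smooth and periodic, $\omega$ is unbounded, and $\omega(\xi)/\xi\to\infty$ as $\xi\to0$. Hence there is a first time at which
\[
P(x)-P(y)=\omega(\xi),\qquad \xi=|x-y|>0.
\]
We cannot have $\xi=\lambda$, because a smooth function cannot touch a concave corner from below. Thus $\omega$ is differentiable at $\xi$, and $P_x(x)=P_x(y)=\omega'(\xi)\operatorname{sgn}(x-y)$. By \eqref{Peq},
\begin{equation}\label{break}
0\le\partial_t\big(P(x)-P(y)\big)\le\omega'(\xi)|u(x)-u(y)|-\big(\beta(x)u_x(x)-\beta(y)u_x(y)\big).
\end{equation}
We show that the right side is negative.

\subsubsection*{The case $\xi>\lambda$}

Here the gain comes from the smallness of the H\"older exponent, as in \cite{Sil}. Let $\tilde\omega(z)=\eta(z/\lambda)^\eps$, so that $\tilde\omega\ge\omega$ with equality at $\xi$. The functions
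\[
g_1(z)=\tilde\omega(|z-y|)-P(z)+P(y),\qquad g_2(z)=\tilde\omega(|z-x|)-P(x)+P(z)
\]
are non-negative. Their sum is $\tilde\omega(|z-x|)+\tilde\omega(|z-y|)-\omega(\xi)$, which is at least $\omega(\xi)$ when $2\xi\le|z-x|\le3\xi$. We insert
\[
P(x)-P(z)=\omega(\xi)-\tilde\omega(|z-y|)+g_1(z)
\]
into the integral for $\Lambda^\sigma P(x)$, and
\[
P(z)-P(y)=\omega(\xi)-\tilde\omega(|z-x|)+g_2(z)
\]
into the integral for $-\Lambda^\sigma P(y)$. This gives
\begin{align*}
\beta(x)\Lambda^\sigma P(x)-\beta(y)\Lambda^\sigma P(y)
&\ge\frac{\omega(\xi)}{\xi^\sigma}\Big(c-C\int_\R\frac{\big||1+z|^\eps-1\big|}{|z|^{1+\sigma}}\,dz\Big)\\
&\ge(c-C\eps)\frac{\omega(\xi)}{\xi^\sigma},
\end{align*}
with $c$ and $C$ independent of $\eps\le\sigma/2$.

Next, $\omega'(\xi)=\eps\omega(\xi)/\xi$, and $|u(x)-u(y)|\le C\xi^{1-\sigma}+H\xi$ by \eqref{Kbound}. Also, $\omega(\xi)=P(x)-P(y)\le C$. The right side of \eqref{break} is therefore at most
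\[
-(c-C\eps)\omega(\xi)\xi^{-\sigma}+CH.
\]
We fix $\eps$ so that $C\eps\le c/2$. The inequalities $\eta\le\omega(\xi)\le C$ imply
\[
\omega(\xi)\xi^{-\sigma}\ge\eta\,(\eta/C)^{\sigma/\eps}\lambda^{-\sigma}.
\]
Hence the right side of \eqref{break} is negative, provided that $c_0$ is small in terms of $\eps$ and $\eta$.

\subsubsection*{The case $\xi<\lambda$}

Now that $\eps$ is fixed, constants may depend on it. We have
\[
\Lambda^\sigma P(x)-\Lambda^\sigma P(y)=c_\sigma\int_\R\frac{\omega(\xi)-\big(P(x+z)-P(y+z)\big)}{|z|^{1+\sigma}}\,dz,
\]
and the numerator is non-negative. We keep only the range $|z|\le\xi$, on which
\[
\Big|\int_{-\xi}^{\xi}\big(P(x+z)-P(y+z)\big)dz\Big|=\Big|\int_y^x\big(P(z+\xi)-P(z-\xi)\big)dz\Big|\le2^\theta\xi\,\omega(\xi).
\]
It follows that
\[
\Lambda^\sigma P(x)-\Lambda^\sigma P(y)\ge c_\sigma(2-2^\theta)\,\omega(\xi)\xi^{-\sigma}.
\]

We write the last bracket in \eqref{break} as
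\[
\beta(y)\big(\Lambda^\sigma P(x)-\Lambda^\sigma P(y)\big)+\beta(y)\big(G(x)-G(y)\big)+\big(\beta(x)-\beta(y)\big)u_x(x).
\]
The second term is bounded by $CH\xi^\eps=CH\lambda^\theta\eta^{-1}\omega(\xi)\xi^{-\sigma}$. The third term, as well as the transport term in \eqref{break}, is bounded by $C\omega(\xi)\|u_x\|_\infty$. By \eqref{LamP}, $\|u_x\|_\infty\le C\eta\lambda^{-\sigma}+H$. Since $\xi<\lambda\le1$, the right side of \eqref{break} is at most
\[
\frac{\omega(\xi)}{\xi^\sigma}\Big(-c+C\eta+Cc_0+\frac{Cc_0}\eta\Big).
\]
This is negative if we choose first $\eta$ and then $c_0$ small.

In both cases we have contradicted \eqref{break}. This proves Lemma~\ref{lem:mod}, and completes the proofs of Theorems~\ref{thm:noshock} and~\ref{thm:global}.\qed

\appendix
\section{The proof of the Fourier estimates}\label{sec:app}

We prove Lemma~\ref{lem:fourier}. After symmetrization, the integral in \eqref{tri} is a constant multiple of
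\[
\sum_{j+k+l=0}\hat u(j)\hat y(k)\hat y(l)\big(k|l|^\alpha+l|k|^\alpha\big).
\]
By symmetry, it suffices to consider $1\le|k|\le|l|$. We claim that
\begin{equation}\label{symb}
\big|k|l|^\alpha+l|k|^\alpha\big|\le C|k|\,|j|^{\alpha/2}|l|^{\alpha/2}.
\end{equation}
The left side is at most $2|k||l|^\alpha$, which settles the case $|j|\ge|l|/2$. If $|j|<|l|/2$, then $k$ and $l$ have opposite signs, and the left side equals
\[
|k||l|\big(|l|^{\alpha-1}-|k|^{\alpha-1}\big)\le C|k||j||l|^{\alpha-1}.
\]
This implies \eqref{symb} because $\alpha<2$. The Cauchy--Schwarz inequality in $j$, for fixed $k$, now gives \eqref{tri}.

We turn to \eqref{bi}. For the polytropic law, \eqref{h} reads
\[
\hat h(k)=\sum_{j+l=k}\Gamma(j,l)\hat u(j)\hat P(l),\qquad \Gamma(j,l)=|l|^\sigma-|k|^\sigma-(\gamma-1)\frac{jk}{|k|^\alpha},
\]
where the last term is omitted for $k=0$. Note that $\Gamma(0,l)=0$. By the Hausdorff--Young inequality, it is enough to bound $\hat h$ in $\ell^r$. We write $\langle k\rangle=\max\{1,|k|\}$ and split the sum in two.

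If $0<|j|\le2|l|$, we use $\big||l|^\sigma-|k|^\sigma\big|\le|j|\max\{|k|,|l|\}^{\sigma-1}$ and $\alpha/2+\sigma/2=1$ to get
\[
|\Gamma(j,l)|\le C\langle k\rangle^{1-\alpha}|j|\le C\langle k\rangle^{1-\alpha}|j|^{\alpha/2}|l|^{\sigma/2}.
\]
This part of $\hat h(k)$ is thus at most $C\langle k\rangle^{1-\alpha}|u|_{\alpha/2}|P|_{\sigma/2}$. The sequence $\langle k\rangle^{1-\alpha}$ belongs to $\ell^r$, since $\alpha-1>1/r$.

If $|j|>2|l|$, then $|k|$ is comparable to $|j|$. Choose $s_1>1/r-1/2$ and $s_2>1/2$ with $s_1+s_2=\alpha-1$. Since $s_2>\sigma/2$,
\[
|\Gamma(j,l)|\le C|j|^\sigma\le C|j|^{\alpha/2-s_1}\langle l\rangle^{\sigma/2-s_2}.
\]
By Young's convolution inequality and H\"older's inequality, the $\ell^r$ norm of this part is at most
\[
C\big\||j|^{\alpha/2-s_1}\hat u(j)\big\|_{\ell^r(j\ne0)}\big\|\langle l\rangle^{\sigma/2-s_2}\hat P(l)\big\|_{\ell^1}\le C|u|_{\alpha/2}\big(\|P\|_1+|P|_{\sigma/2}\big).
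\]
Adding the two parts proves \eqref{bi}.\qed

\end{document}
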